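# Jointly separating the components of an anisotropic stochastic gravitational-wave background on arbitrary skies at the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detected stochastic gravitational-wave background (SGWB) will probably be a mixture of components, each with its own spectrum and sky distribution. Existing joint analyses separate them after discarding the pixel-to-pixel covariance or restricting the skies to a finite model. Here we treat arbitrary non-negative skies. We first show that the pixel-by-pixel joint estimator leaks power between components by an amount that does not decrease with the observing time $T$. We then maximize the likelihood over non-negative maps with the full coupling matrix, which requires no matrix inversion. At every sensitivity, the worst-case error of this estimator is within a logarithmic factor of the best possible. We also give simultaneous 95% limits valid for every sky. For any number of power laws whose indices do not differ by even integers, the relative error in the Fisher metric falls as $T^{-1/2+o(1)}$, even with one baseline. For a baseline such as Hanford–Livingston, we show that the optimal error is $\exp[(c_N+o(1))\ln\rho/\ln\ln\rho]$ single-component error bars, with $\rho\propto\sqrt T$ and $c_N$ in closed form, and that our estimator attains it. Indices that differ by an even integer are exactly degenerate on such a baseline. The indices can also be estimated along with the maps. The results are analytic, and no new observational limits are reported.

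## I. Introduction

Astrophysical and cosmological sources contribute to the SGWB with different spectra and different distributions on the sky. Ground-based networks search for this anisotropy by cross-correlating pairs of detectors [1–3], most recently with data from the fourth observing run [4]. If several components are present, a map made for one spectral index also receives power from the others.

Parida, Mitra and Jhingan [5] reduced the separation of isotropic components to a linear problem, and De Lillo and Suresh [6] applied that method to five indices. Parida *et al.* [7] introduced the coupling matrix for anisotropic components and solved the resulting system numerically on a fixed grid. The work closest to ours is that of Suresh, Agarwal and Mitra [8]. They kept the covariance between indices, dropped the covariance between pixels following Ref. [9], tested the estimator on injections, and set joint limits for $\alpha=0,2/3,3$. Later approaches use prescribed sky templates [10] or make separate maps in frequency bands [11]. Leakage from unmodeled angular scales has recently been studied for pulsar timing arrays [12].

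To our knowledge, these works do not establish whether components with unrestricted skies can be separated at all, or how accurately. The difficulty is that a baseline probes smaller angular scales at higher frequencies. Angular structure therefore changes the shape of the measured spectrum and can imitate another spectral index.

In this paper we answer both questions. The angular structure of a real sky multiplies the spectrum by a power series in $if$ with real coefficients, and the light travel time between the sites limits the size of those coefficients. A sky can thus shift an exponent only in steps of two. We turn this observation into matching upper and lower bounds on the separation error.

Several of our tools are known. Non-negativity has been imposed on SGWB maps before [13], and the delay limit of a baseline is used in 21 cm cosmology [14]. We use the modulus of continuity of Donoho and Liu [15] and confidence regions of the strict-bounds type [16]. Noise-dependent polynomial truncation is used in the extrapolation of entire functions [17]. Our contributions are the separability criterion, the optimal rate with its constant, and the proof that the non-negative likelihood estimator attains that rate.

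Section II defines the model and the estimator. Section III compresses the data and constructs the joint limits. Section IV derives the accuracy of the recovery, and Sec. V collects the results and their limitations. Three longer arguments are given in the appendices.

## II. Methods

We consider an unpolarized, stationary, Gaussian background with $N\ge2$ components,

$$
\mathcal P(f,\hat\Omega)=\sum_{j=1}^N H_j(f)\,P_j(\hat\Omega),\qquad H_j(f)=(f/f_{\rm ref})^{\alpha_j-3}. \tag{1}
$$

We call $P=(P_1,\dots,P_N)$ *admissible* if each $P_j$ is a non-negative measure on the sphere with total mass at most a given $M_j>0$. Point sources and diffuse emission on all angular scales are allowed. Crude values of $M_j$ suffice, such as those implied by requiring that the background not exceed the measured auto-power of a detector.

Let $t\in[0,2\pi)$ be the sidereal phase and $R_t$ the rotation by $t$ about the Earth's axis $\hat z$. A baseline with direction $\hat b$ and light travel time $\tau>0$ has the overlap function

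$$
\gamma_{\hat\Omega}(t,f)=g(R_t^{-1}\hat\Omega)\,e^{2\pi i f\tau\,\hat\Omega\cdot R_t\hat b}. \tag{2}
$$

In terms of the detector tensors $\mathbf d_1,\mathbf d_2$, the antenna factor $g=\sum_A F_1^AF_2^A$ is

$$
g(\hat\Omega)=2\,{\rm tr}(\mathbf d_1\mathbf d_2)-4\,\hat\Omega\cdot\mathbf d_1\mathbf d_2\hat\Omega+(\hat\Omega\cdot\mathbf d_1\hat\Omega)(\hat\Omega\cdot\mathbf d_2\hat\Omega). \tag{3}
$$

It is real and even, and $|g|\le1$. The normalized, folded cross-spectral density in a band $0<f_1\le f\le f_2$ is

$$
C=s(P)+\xi,\qquad s(P)=\sum_jH_jV[P_j],\qquad V[P_j]=\int\gamma_{\hat\Omega}\,dP_j(\hat\Omega). \tag{4}
$$

We adopt the Gaussian weak-signal likelihood of Ref. [8], with the sums over bins written as integrals. For a network of $B$ baselines, define

$$
\langle Q,Q'\rangle={\rm Re}\sum_{\rm baselines}\int dt\,df\;w(t,f)\,Q^*Q'. \tag{5}
$$

The weight $w$ is proportional to $T$ and inversely proportional to the product of the two noise spectra. We take $w/T$ to be fixed and bounded between positive constants. The noise $\xi$ is white in this inner product: $\langle Q,\xi\rangle$ is Gaussian with zero mean and variance $\|Q\|^2$. No admissible sky has a signal-to-noise ratio larger than

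$$
\rho=\Big\|\sum_jM_jH_j\Big\|\propto\sqrt T .
$$

We write $\Lambda=\ln\rho/\ln\ln\rho$. Asymptotic statements refer to $T\to\infty$ with everything else fixed.

The dirty maps and the coupling matrix are

$$
X^j(\hat\Omega)=\langle H_j\gamma_{\hat\Omega},C\rangle,\qquad \Gamma^{jk}(\hat\Omega,\hat\Omega')=\langle H_j\gamma_{\hat\Omega},H_k\gamma_{\hat\Omega'}\rangle .
$$

Reference [8] inverts the $N\times N$ matrix $\Gamma^{jk}(\hat\Omega,\hat\Omega)$ in each pixel. We instead take any maximizer

$$
\hat P\in\mathop{\rm argmax}_{P\ {\rm admissible}}\Big[X\cdot P-\tfrac12\,P\cdot\Gamma\cdot P\Big]. \tag{6}
$$

This is a convex quadratic problem on a weakly compact set. It uses the existing data products and needs no multipole cutoff or singular-value threshold.

We measure the error of component $j$ in its Fisher metric, with the full pixel-to-pixel covariance. For a signed map $D_j$,

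$$
\|D_j\|_j=(D_j\cdot\Gamma^{jj}\cdot D_j)^{1/2}=\|H_jV[D_j]\|. \tag{7}
$$

If component $j$ were alone, a filter $Q$ would measure $\langle Q,H_jV[P_j]\rangle$ with error bar $\|Q\|$. Pixels of the radiometer map and regularized multipoles are quantities of this form. By the Cauchy–Schwarz inequality, $\hat P_j$ reproduces all of them at once to within $\|\hat P_j-P_j\|_j$ such error bars. Sky modes that would be invisible even for a lone component do not contribute to Eq. (7).

## III. Data compression

Although the skies are arbitrary, their signals lie close to a space of low dimension. Let $\mathcal V_k$ consist of the functions that on each baseline have the form

$$
\sum_{l<k}(if)^l\,a_l(t),
$$

where $a_l$ is a real trigonometric polynomial of degree at most $l+4$. Let $\mathcal S_k=\sum_jH_j\mathcal V_k$, and let $\Pi_k$ be the orthogonal projector onto it. Counting coefficients gives $\dim\mathcal S_k\le NB(k+4)^2$.

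Put $K=2\pi f_2\tau$ for the longest baseline. The phase in Eq. (2) equals $Ku$ with $|u|\le1$, and

$$
e^{iKu}=J_0(K)+2\sum_{k\ge1}i^kJ_k(K)T_k(u),\qquad |J_k(K)|\le\frac{(K/2)^k}{k!},
$$

where $T_k$ is the Chebyshev polynomial. The product $i^kT_k(u)$ is a real polynomial of degree $k$ in $iu$. Hence, if $D$ is a difference of two admissible skies,

$$
V[D_j]=\sum_{k\ge0}v_{jk},\qquad v_{jk}\in\mathcal V_{k+1},\qquad |v_{jk}|\le4M_j\frac{(K/2)^k}{k!}.
$$

Let $L$ be the smallest integer $L\ge K$ for which $8\rho(K/2)^L/L!\le1$. Stirling's formula gives $L=(1+o(1))\Lambda$. For $k\ge L$,

$$
\|H_jv_{jk}\|\le2^{L-k-1},\qquad \Big\|\sum_jH_jv_{jk}\Big\|\le2^{L-k-1}. \tag{8}
$$

Dropping all terms with $k\ge L$ therefore changes the total signal, or any one component of it, by at most 1 in norm.

Let $\chi^2$ be the 95% quantile of the chi-squared distribution with $\dim\mathcal S_L$ degrees of freedom, so that $\chi=O(L)$. Our joint confidence region is

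$$
\mathcal R=\{P\ {\rm admissible}:\ \|\Pi_L(C-s(P))\|\le\chi\}. \tag{9}
$$

Maximizing and minimizing a linear functional over this convex set gives upper and lower limits on it. One example is the flux of one component from a region of the sky. Whenever $\mathcal R$ contains the true sky, all such limits hold simultaneously.

## IV. Recovery study

We begin with the pixel-by-pixel estimator of Ref. [8]. Take one baseline not parallel to $\hat z$, a weight independent of $t$, and indices that do not differ by even integers. In the direction $\hat\Omega_0$, with $g_0(t)=g(R_t^{-1}\hat\Omega_0)$, the estimate of component $j$ is

$$
\frac{{\rm Re}\int dt\,df\;q_j(f)\,\gamma^*_{\hat\Omega_0}C}{\int g_0^2\,dt}.
$$

Here $q_j/w$ is the linear combination of $H_1,\dots,H_N$ for which $\int q_jH_k\,df=\delta_{jk}$.

Let the sky contain only a unit point source of component $k\ne j$, at a nearby direction $\hat\Omega$. With $\Delta_t=(\hat\Omega-\hat\Omega_0)\cdot R_t\hat b$, expanding $\cos(2\pi f\tau\Delta_t)$ shows that the mean estimate is

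$$
-2\pi^2\tau^2\left(\int q_jf^2H_k\,df\right)\frac{\int g_0^2\Delta_t^2\,dt}{\int g_0^2\,dt}+O(|\hat\Omega-\hat\Omega_0|^3). \tag{10}
$$

The frequency integral cannot vanish. If it did, $q_j$ would be orthogonal to $N$ distinct powers of $f$ and would change sign at least $N$ times, whereas a sum of $N$ powers has at most $N-1$ positive zeros. For a displacement perpendicular to $\hat z$, the time integral is positive and of second order. The estimator therefore assigns a nonzero amplitude to an absent component. This bias is independent of $T$, so in units of the error bar it grows as $\rho$.

We now turn to Eq. (6). Let $|\cdot|$ be any seminorm on the maps, such as Eq. (7) or the absolute value of a flux. Following Ref. [15], define

$$
\omega=\sup\{|P-P'|:\ P,P'\ {\rm admissible},\ \|s(P)-s(P')\|\le1\}. \tag{11}
$$

**Result 1.** *For any network, any indices and any observing time:*

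*(a) $\mathbb E|\hat P-P|\le[1+\sqrt{NB}\,(L+6)]\,\omega$ for every admissible $P$.*

*(b) $\mathcal R$ contains the true sky with probability 0.95, and its diameter is at most $(2\chi+1)\,\omega$.*

*(c) The worst-case mean error of every estimator is at least $\omega/7$.*

*Proof.* The admissible set is convex. Shortening the segment between two admissible skies gives

$$
|P-P'|\le\omega\max\{1,\|s(P)-s(P')\|\}. \tag{12}
$$

For (a), let $e=s(\hat P)-s(P)$. The likelihood does not increase as we move from $\hat P$ toward $P$, so $\|e\|^2\le\langle e,\xi\rangle$. Write $e=\sum_ke_k$ with $e_k\in\mathcal S_{k+1}$, as in Sec. III. Then

$$
\langle e,\xi\rangle=\langle e,\Pi_L\xi\rangle+\sum_{k\ge L}\langle e_k,(\Pi_{k+1}-\Pi_L)\xi\rangle\le\|e\|\,\|\Pi_L\xi\|+Y,
$$

where $Y=\sum_{i\ge1}2^{-i}\|\Pi_{L+i}\xi\|$ by Eq. (8). It follows that $\|e\|^2\le\|\Pi_L\xi\|^2+2Y$. Since $\mathbb EY\le\sqrt{NB}(L+6)$,

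$$
\mathbb E\|e\|^2\le NB(L+4)^2+2\sqrt{NB}(L+6)\le NB(L+6)^2 .
$$

Equation (12) now gives (a).

For (b), the true sky lies in $\mathcal R$ exactly when $\|\Pi_L\xi\|\le\chi$. The signals of two members of $\mathcal R$ differ by at most $2\chi$ within $\mathcal S_L$, and by at most 1 orthogonally to it. Equation (12) bounds the diameter.

For (c), take any pair allowed in Eq. (11). By the Neyman–Pearson lemma, a test between them has average error probability at least $\Pr[\mathcal N(0,1)>1/2]>0.3$. Choosing the sky nearer to the estimate is such a test. When it errs, the estimate is wrong by at least $|P-P'|/2$. The mean error is thus at least $0.15|P-P'|$ for one of the two skies. ∎

Whether the components can be separated is now a question about the size of $\omega$. We write $\omega_j$ for its value in the metric (7). Define

$$
c_N=\frac N2\,{\rm arccosh}\,\frac{|y_*-1|+|y_*-r|}{1-r},\qquad r=\Big(\frac{f_1}{f_2}\Big)^{2/N},\qquad y_*=e^{2\pi i\lfloor N/2\rfloor/N}. \tag{13}
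$$

For the lower bounds we need one geometric condition. With $\hat e_1,\hat e_2$ the normals to the two detector planes, we require

$$
(\hat z\times\hat b)\cdot\hat e_1\ne0,\qquad(\hat z\times\hat b)\cdot\hat e_2\ne0 . \tag{14}
$$

For horizontal detectors this holds whenever the sites do not share a meridian plane. In particular, it holds for Hanford and Livingston.

**Result 2.** *If no two indices differ by an even integer, then for every network and every $j$,*

$$
\omega_j\le\exp[(c_N+o(1))\Lambda]. \tag{15}
$$

*For a single baseline satisfying Eq. (14), equality holds in Eq. (15). If instead two indices differ by an even integer, then on such a baseline both components have $\omega_j\ge{\rm const}\times\rho$, and they cannot be separated even without noise.*

The proof rests on two lemmas. We use the variable $x=(f/f_2)^2\in[r^N,1]$, and write $\|\cdot\|_\infty$ and $\|\cdot\|_2$ for the usual norms on that interval. The first lemma, proved in Appendix A, determines how nearly different power laws with polynomial coefficients can cancel.

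**Lemma 1.** *Let the real numbers $\beta_1,\dots,\beta_N$ be distinct modulo 1. Let $F(x)=\sum_jx^{\beta_j}p_j(x)$, where the $p_j$ are real polynomials of degree at most $n$, not all zero. As $n\to\infty$:*

*(a) $\max_j\|p_j\|_\infty\le e^{(2c_N+o(1))n}\|F\|_2$, uniformly in the $p_j$.*

*(b) If $F(y^N)$ vanishes at the zeros of a Chebyshev polynomial of $[r,1]$ of degree $Nn+o(n)$, then $\|p_j\|_\infty\ge e^{(2c_N-o(1))n}\|F\|_\infty$ for every $j$.*

The second lemma, proved in Appendix B, shows that actual skies, seen through the antenna factor (3), produce nearly all of these polynomials.

**Lemma 2.** *Assume Eq. (14). There are $m,\sigma\in\{0,1\}$ and subspaces $E_n$, of codimension $o(n)$ in the real polynomials of degree at most $n$, with the following property. For large $n$, every $p\in E_n$ has a real signed sky density $D$ such that*

$$
\sup|D|\le n^{(2+o(1))n}\|p\|_\infty,\qquad \big|V[D]-\cos(mt)\,(if/f_2)^\sigma p(x)\big|\le e^{-n\sqrt{\ln n}}\|p\|_\infty .
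$$

*Proof of Result 2.* Set $\beta_j=(\alpha_j-3)/2$. For the upper bound, let $D$ be a difference of admissible skies with $\|s(D)\|\le1$, and put $v_j=\sum_{k<L}v_{jk}$. Equation (8) gives $\|\sum_jH_jv_j\|\le2$.

On each baseline and at each $t$, the real part of $\sum_jH_jv_j$ has the form in Lemma 1 with $n=\lfloor L/2\rfloor$. So does the imaginary part, after division by $f$. We apply Lemma 1(a) to both parts, square, and integrate over $t$. This yields $\|H_jv_j\|\le e^{(c_N+o(1))L}$. Restoring the terms with $k\ge L$ adds at most 1, which proves Eq. (15).

For the lower bound, fix $0<\eta<1$ and take $n=\lfloor(1-\eta)\Lambda/2\rfloor$. The tuples $(p_1,\dots,p_N)$ with all $p_j\in E_n$ form a space of dimension $Nn+o(n)$. We can therefore choose a nonzero tuple that satisfies the hypothesis of Lemma 1(b). Scale it so that $\|F\|_\infty=\epsilon/\rho$, with $\epsilon$ a small constant. Lemma 1(a) then gives $\|p_j\|_\infty\le e^{O(n)}/\rho$.

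Let $D_j$ be the density that Lemma 2 assigns to $p_j/H_j(f_2)$. Up to a remainder of norm $o(1)$, the signal $s(D)$ equals $\cos(mt)(if/f_2)^\sigma F(x)$. Hence $\|s(D)\|\le1$ if $\epsilon$ is small enough. Moreover,

$$
\sup|D_j|\le n^{(2+o(1))n}/\rho=\rho^{-\eta+o(1)}\to0 .
$$

If each $P_j$ is isotropic with mass $M_j/2$, both $P$ and $P+D$ are thus admissible for large $\rho$. Lemma 1(b) and the polynomial inequality $\|p\|_\infty\le{\rm const}\times(n+1)\|p\|_2$ give

$$
\omega_j\ge\|D_j\|_j\ge e^{(2c_N-o(1))n}=e^{[(1-\eta)c_N-o(1)]\Lambda}.
$$

Since $\eta$ is arbitrary, equality holds in Eq. (15). The even-integer case is proved at the end of Appendix B. ∎

So far the indices have been known, as in Refs. [5–8]. Appendix C shows that this assumption can be relaxed.

**Result 3.** *Suppose only that $\alpha_j\in I_j$, where the compact intervals $I_j$ map to disjoint arcs under $\alpha\mapsto e^{i\pi\alpha}$. Define $\rho$ using the maximum of each $H_j$ over $I_j$. For any network, a least-squares fit of the indices and maps to suitably compressed data satisfies*

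$$
\mathbb E\Big[\big\|\hat H_jV[\hat P_j]-H_jV[P_j]\big\|+|\hat\alpha_j-\alpha_j|\,\|P_j\|_j\Big]\le e^{O(\Lambda)}, \tag{16}
$$

*uniformly over indices and admissible skies. Here $\hat H_j$ is the power law with index $\hat\alpha_j$.*

## V. Results and Conclusion

The prefactors in Result 1 are $O(\Lambda)$, so they do not affect the exponent in Result 2. Table I compares the resulting errors.

**Table I.** Worst-case error for one component, in units of the single-component error bar, on one baseline satisfying Eq. (14). The first three rows assume that no two indices differ by an even integer. The first row is derived for stationary noise.

| Estimator | Error as $\rho\to\infty$ |
|---|---|
| Pixel-by-pixel joint estimator [8] | at least ${\rm const}\times\rho$ |
| Non-negative likelihood, Eq. (6) | $\exp[(c_N+o(1))\Lambda]$ |
| Any estimator | at least $\exp[(c_N-o(1))\Lambda]$ |
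| Any estimator, for a pair of indices differing by an even integer | at least ${\rm const}\times\rho$ |

A fixed visible component has $\|P_j\|_j\propto\rho$, while $e^{O(\Lambda)}=\rho^{o(1)}$. Equation (6) therefore recovers it with relative error $T^{-1/2+o(1)}$, whatever the skies of the other components. The simultaneous limits from Eq. (9) on the pixels of its radiometer map close in at the same rate. By Result 3, its spectral index can also be measured to $T^{-1/2+o(1)}$.

Result 2 makes precise how different the spectra must be. The indices $0,2/3,3$ of Ref. [8] are separable with the two LIGO detectors alone. The indices $0,2,4$, which appear in the isotropic analysis of Ref. [6], are not separable on that baseline once the skies are left free.

The constant $c_N$ depends only on the number of components and on $f_1/f_2$. It does not depend on the indices, the noise curves or the bounds $M_j$. For the band 20–100 Hz, Eq. (13) gives $c_2={\rm arccosh}\,4\simeq2.06$ and $c_3\simeq3.27$. The skies that force this loss are nearly isotropic.

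These results have limitations. The rate is asymptotic and sets in slowly. The leading loss factor is $\rho^{c_N/\ln\ln\rho}$, and for three components in the band above its exponent stays larger than one at any foreseeable sensitivity. Equation (15) should therefore not be read as a forecast, and we do not claim to tighten the published numerical limits. At present sensitivity the applicable statement is Result 1, which also holds for discrete bins. We have assumed exact power laws, known noise spectra and exact calibration throughout.

Two extensions are natural. One is to evaluate Eqs. (6) and (9) on folded data. The other is to find the exact rate for several baselines. Additional baselines may improve on Eq. (15), and Result 1 guarantees that Eq. (6) achieves any such improvement to within a factor $O(\Lambda)$.

## Appendix A: Cancellation between power laws

We prove Lemma 1. The use of several sheets parallels the theory of Hermite–Padé approximation for Nikishin systems [18], but we need no result from that theory. We use three standard facts about a sequence $u_n$ of subharmonic functions on a domain that is locally uniformly bounded above [19].

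- **(S1)** Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$.
- **(S2)** If $u_n\to u$ in this sense, then $\limsup\max_Eu_n\le\max_Eu$ for every compact set $E$.
- **(S3)** In that case $\limsup u_n=u$ outside a polar set, and hence almost everywhere on any segment.

Put $x=y^N$ and $J=[r,1]$. The Green function of the complement of $J$, with pole at infinity, is

$$
G(y)={\rm arccosh}\,\frac{|y-1|+|y-r|}{1-r}.
$$

At fixed $|y|$ it increases strictly with $|\arg y|$. In the left half-plane it also increases with $|y|$. Note that $2c_N=NG(y_*)$.

*A subharmonic envelope.* Write $y=e^z$ with $\phi={\rm Im}\,z$, and define the entire function

$$
\Phi(z)=\sum_je^{N\beta_jz}p_j(e^{Nz}).
$$

It satisfies $|\Phi(\bar z)|=|\Phi(z)|$. The shift $S:z\mapsto z-2\pi i/N$ multiplies its $j$th term by $\zeta_j=e^{-2\pi i\beta_j}$, and the $\zeta_j$ are distinct. For $0\le\phi<\pi$, set

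$$
U(y)=\max_{0\le l\le N\phi/\pi}\ln|\Phi(z-2\pi il/N)|,\qquad U(\bar y)=U(y). \tag{A1}
$$

For $|\phi|<\pi/N$ this is $\ln|\Phi|$. On each ray $\phi=l\pi/N$ a new term enters the maximum. There it equals the $l=0$ term, because $z-2\pi il/N=\bar z$. Thus $e^U$ is continuous. On the ray, $U$ coincides with the maximum of the old terms, which is subharmonic and at most $U$ nearby. The sub-mean inequality therefore holds on the rays, and $U$ is subharmonic in the slit plane $|\phi|<\pi$.

Let $\Sigma$ be the open sector $|\arg y|>\pi-\pi/N$. In $\Sigma$, off the negative axis, Eq. (A1) contains $N$ consecutive shifts. The Vandermonde matrix $(\zeta_j^l)$ is invertible, so there

$$
U(y)=\ln\max_j|p_j(y^N)|+O(1). \tag{A2}
$$

The error is locally bounded in $y$, independently of $n$.

*Passage to a limit.* Take any sequence of tuples with $n\to\infty$, normalized by $\max_j\max_{|x|=1}|p_j|=1$. Put

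$$
u_n=\frac{U}{Nn},\qquad v_n=\frac{\ln\max_j|p_j(y^N)|}{Nn}.
$$

Both are at most $\ln^+|y|+o(1)$, locally uniformly. The maximum of $v_n$ on the unit circle is zero. By (S1) and Eq. (A2), along a subsequence $v_n\to v$ in the plane and $u_n\to u$ in the slit plane, and the limits agree in $\Sigma$.

Setting $u=v$ on the negative axis extends $u$ subharmonically to $y\neq0$. It is bounded above near the origin, so it extends there too. We obtain a subharmonic function on the whole plane with

$$
u\le\ln^+|y|,\qquad u=v\ \text{ in }\Sigma .
$$

Also, $v$ is invariant under rotation by $2\pi/N$.

*Part (a).* Suppose that (a) fails. Then for some $\delta>0$ there is a sequence with

$$
\|F\|_2\le e^{-Nn[G(y_*)+2\delta]}\max_j\|p_j\|_\infty .
$$

Pass to the limit above and let $b=\max_Jv$, which is finite. By (S2), $\|F\|_2\le e^{Nna}$ for large $n$, where $a=b-G(y_*)-\delta$.

The series $\sum_nn^{-2}e^{-2Nna}|F|^2$ is then integrable over the band. Hence $\limsup u_n\le a$ almost everywhere on $J$, and (S3) gives $u\le a$ almost everywhere on $J$. Outside $J$, the function $u-G$ is subharmonic and bounded above. Harmonic measure on $J$ is absolutely continuous, so the maximum principle gives $u\le a+G$ outside $J$.

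The rotations of $\Sigma$ cover the plane except for $N$ rays. Therefore

$$
v(y)\le a+\max_lG(e^{2\pi il/N}y)
$$

off those rays, and on them as well by the sub-mean inequality. On $J$ the right side is at most $a+G(y_*)=b-\delta$. This contradicts the definition of $b$.

*Part (b).* It suffices to prove the bound along a subsequence of any given subsequence, so we again pass to the limit. Near $J$, $U=\ln|F(y^N)|$. The Chebyshev zeros have the limiting distribution $\nabla^2G/2\pi$, and hence $\nabla^2u\ge\nabla^2G$. Thus $u-G$ is subharmonic and bounded above in the whole plane. By Liouville's theorem, $u=a+G$ for a constant $a$. Fact (S2) gives

$$
\limsup\frac{\ln\|F\|_\infty}{Nn}\le a . \tag{A3}
$$

Along a further subsequence, $u_n(y)\to a+G(y)$ for almost every $y$. Fix such a point with $\pi-\pi/N<\phi<\pi$. The terms with $l\ge1$ in Eq. (A1) are evaluated at angles smaller than $\phi$ in modulus. By (S2) and the strict monotonicity of $G$, they are exponentially smaller than $e^{U(y)}$. The term $l=0$ therefore dominates.

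The operator $\prod_{k\ne j}(S-\zeta_k)$ extracts a fixed nonzero multiple of the $j$th term of $\Phi$, and its $l=0$ coefficient has modulus one. It follows that, for every $j$,

$$
\frac{\ln|p_j(y^N)|}{Nn}\to a+G(y).
$$

The Bernstein–Walsh inequality states that $|p_j(x)|\le\|p_j\|_\infty e^{n\tilde G(x)}$, where $\tilde G$ is the Green function for $[r^N,1]$. This function is continuous and vanishes at $x=1$. Let $y\to y_*$ through the points just considered. Since $y_*^N=1$,

$$
\liminf\frac{\ln\|p_j\|_\infty}{Nn}\ge a+G(y_*).
$$

Together with Eq. (A3), this proves (b). ∎

## Appendix B: Skies with prescribed spectra

We prove Lemma 2. Choose axes with $\hat b=(\sin\vartheta,0,\cos\vartheta)$, where $0<\vartheta<\pi$. In this appendix $z=\Omega_z$, and $\psi$ is the azimuth. For $m\in\{0,1\}$ and a complex polynomial $h$, consider the density

$$
D={\rm Re}[(\Omega_x+i\Omega_y)^mh(z)].
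$$

Expanding the exponential in Eq. (2) gives

$$
V[D]=\sum_k\frac{(iKf/f_2)^k}{k!}\,{\rm Re}(e^{imt}\mu_k),\qquad \mu_k=2\pi\int_{-1}^1(1-z^2)^mh\,Q_k\,dz, \tag{B1}
$$

where

$$
(1-z^2)^{m/2}Q_k(z)=\frac1{2\pi}\int_0^{2\pi}e^{im\psi}g(\hat\Omega)(\hat\Omega\cdot\hat b)^k\,d\psi .
$$

Integrating monomial by monomial shows that $Q_k$ is a polynomial of degree at most $k+4-m$ and parity $(-1)^{k-m}$, with coefficients bounded by $e^{O(k+1)}$. Its top coefficient is found by replacing $\sqrt{1-z^2}$ with $iz$. Up to a phase, it is

$$
\lambda_k=\frac1{2\pi}\int_0^{2\pi}e^{im\psi}(\nu\cdot\mathbf d_1\nu)(\nu\cdot\mathbf d_2\nu)(\cos\vartheta+i\sin\vartheta\cos\psi)^k\,d\psi,
$$

with $\nu=(i\cos\psi,i\sin\psi,1)$.

*Most top coefficients are not small.* The last factor in the integrand has modulus one only at $\psi=0$ and $\pi$. Laplace's method gives

$$
\sqrt k\,\lambda_k=Ae^{ik\vartheta}+(-1)^m\bar Ae^{-ik\vartheta}+o(1),\qquad A=\frac{\prod_{a=1,2}(d_a^{zz}-d_a^{xx}+2id_a^{xz})}{(2\pi i\sin\vartheta\,e^{-i\vartheta})^{1/2}} .
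$$

We claim that $A\ne0$. Otherwise one detector tensor, restricted to the $xz$ plane, would be a multiple of the identity. A detector tensor has signature $(+,-,0)$, so that multiple must be zero. A plane on which the form vanishes must contain its kernel, which is spanned by $\hat e_a$. Equation (14) excludes this.

Thus $\sqrt k|\lambda_k|/(2|A|)$ equals $|\cos(k\vartheta+\arg A)|+o(1)$ for $m=0$, with the sine in place of the cosine for $m=1$. We can choose $m$ and a parity $\sigma$ such that $|\lambda_k|\ge1/k$ for all but $o(n)$ of the indices $k\equiv\sigma\pmod 2$ with $k\le2n+1$. There are three cases.

- If $\vartheta/\pi$ is irrational, any choice works, by equidistribution.
- If $\vartheta/\pi$ has an even denominator $q$ in lowest terms, the cosine vanishes on at most one residue class modulo $q$. Take $m=0$ and the parity that avoids that class.
- If the denominator is odd, the cosine and the sine cannot both have zeros, since no multiple of $\vartheta$ equals $\pi/2$ modulo $\pi$. Take the one without zeros.

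Call the indices of parity $\sigma$ with $|\lambda_k|\ge1/k$ *good*.

*Most moment vectors are attainable.* The numbers $\eta_i=2\pi\int(1-z^2)^mh\,z^i\,dz$, for $0\le i\le2n+5-m$, determine a unique $h$ of degree at most $2n+5-m$. It satisfies $\sup|h|\le e^{O(n)}\max|\eta_i|$. Indeed, the orthonormal polynomials for the weight $(1-z^2)^m$ have coefficients and suprema bounded by $e^{O(n)}$ up to this degree.

Set all $\eta_i$ to zero except those with $i=k+4-m$ and $k$ good. Then $\mu_k=0$ for $k\not\equiv\sigma$. Consider the linear map from the free $\eta_i$ to $(\mu_\sigma,\mu_{\sigma+2},\dots,\mu_{\sigma+2n})$. Its singular values are at most $e^{O(n)}$. Its good rows form a triangular matrix whose diagonal entries have moduli $|\lambda_k|$. By the Cauchy–Binet formula, the product of the singular values is at least $(2n+1)^{-n-1}$. Consequently only $O(n/\sqrt{\ln n})$ of them are smaller than $e^{-n\sqrt{\ln n}}$.

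The left singular vectors of the remaining singular values span a complex subspace of codimension $o(n)$. Its real vectors form a real subspace of codimension $o(n)$. Each vector $\mu$ in it is produced by a density with

$$
\sup|D|\le e^{O(n\sqrt{\ln n})}\max_k|\mu_k| . \tag{B2}
$$

*Completion of the proof.* Apply this construction with $n$ replaced by $n'=n+\lceil n/(\ln n)^{1/4}\rceil$. For $p=\sum_{l\le n}a_lx^l$, prescribe

$$
\mu_{2l+\sigma}=(-1)^l(2l+\sigma)!\,K^{-2l-\sigma}a_l\quad(l\le n),\qquad \mu_{2l+\sigma}=0\quad(n<l\le n').
$$

Let $E_n$ consist of those $p$ for which this vector lies in the real subspace just found. It has codimension $o(n)$. Since $|a_l|\le e^{O(n)}\|p\|_\infty$, Eq. (B2) gives

$$
\sup|D|\le(2n+1)!\,e^{O(n\sqrt{\ln n})}\|p\|_\infty ,
$$

which is the first bound of the lemma. The terms of Eq. (B1) with $k\le2n'+1$ sum to $\cos(mt)(if/f_2)^\sigma p(x)$. The Taylor remainder is at most

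$$
4\pi\sup|D|\,\frac{K^{2n'+2}}{(2n'+2)!}\le\|p\|_\infty\exp\!\big[O(n\sqrt{\ln n})-2n(\ln n)^{3/4}\big],
$$

which gives the second bound. ∎

*Even-integer differences.* Equal indices are trivially degenerate, so let $\alpha_2=\alpha_1+2q$ with $q\ge1$. Integrating first over the circles $\hat\Omega\cdot\hat b=u$ gives

$$
V[D]=\int_{-1}^1{\rm Re}[e^{imt}W(u)]\,e^{2\pi if\tau u}\,du .
$$

For the densities constructed above at level $n$, $W$ is a complex polynomial of parity $(-1)^\sigma$ and degree at most $2n+9$. It depends linearly on $h$, and its moments are the $\mu_k$. The attainable $W$ therefore form a subspace of dimension at least $n-o(n)$ in a space of dimension $n+5$.

Require that both $W$ and $W^{(2q)}$ be attainable, and that $W$ vanish to order $2q$ at $u=\pm1$. These are $o(n)$ linear conditions, so a nonzero solution exists for large $n$. After multiplying by a phase, we may assume ${\rm Re}\,W\ne0$.

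Let $D_2$ produce $W$ and let $D_1$ produce $W^{(2q)}$. Integration by parts gives

$$
V[D_1]=(-1)^q(2\pi f\tau)^{2q}V[D_2],
$$

and $V[D_2]$ does not vanish identically in the band, by analyticity. After rescaling $D_1$, we have $H_1V[D_1]+H_2V[D_2]=0$. Adding a small fixed multiple of $(D_1,D_2)$ to isotropic skies leaves the distribution of the data unchanged. It moves each of the two maps by a Fisher distance proportional to $\rho$. This completes the proof of Result 2. ∎

## Appendix C: Unknown spectral indices

We prove Result 3 by combining an inequality of Turán's type with Prony's annihilating polynomial [20].

The power laws are analytic near the band, uniformly for $\alpha_j\in I_j$. They can thus be approximated to $O(1/\rho)$ by polynomials of degree $O(\ln\rho)$. By Sec. III, every candidate signal then lies within distance $O(1)$ of one fixed space of dimension $O(\ln^2\rho)$, consisting of polynomials in $f$ and $e^{\pm it}$.

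Let $\Pi$ project onto that space, and minimize $\|\Pi(C-s)\|$ over the indices and admissible skies. The fitted and true signals differ by at most $2\|\Pi\xi\|+O(1)$. Let $\hat v_j,v_j\in\mathcal V_L$ be the truncations of $V[\hat P_j]$ and $V[P_j]$. Then

$$
Z=\sum_j(\hat H_j\hat v_j-H_jv_j)\qquad\text{satisfies}\qquad\mathbb E\|Z\|=O(\ln\rho). \tag{C1}
$$

Fix a baseline and a time, and let $F(f)=\sum_pb_pf^{\kappa_p}$ be the real or imaginary part of $Z$. It has at most $2NL$ distinct real exponents, all of size $O(L)$. Put $\delta=\ln(f_2/f_1)/(4NL)$. The points $z_p=e^{\delta\kappa_p}$ lie in a fixed compact subinterval of $(0,\infty)$.

Take $f$ in the band, $f_0\in[f_1,\sqrt{f_1f_2}]$ and $0\le k<2N$. The function $z^{[\ln(f/f_0)+i\pi k]/\delta}$ is bounded by $e^{O(L)}$ on a fixed contour around that subinterval. By Newton's interpolation formula and Cauchy's formula for divided differences, its interpolating polynomial $\sum_{l<2NL}W_lz^l$ at the points $z_p$ has $|W_l|\le e^{O(L)}$. Hence

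$$
\sum_pb_pe^{i\pi k\kappa_p}f^{\kappa_p}=\sum_lW_lF(f_0e^{l\delta}).
$$

All the frequencies on the right lie in the band. Averaging over $f_0$ bounds the left side by $\mathcal E=e^{O(L)}(\int F^2df)^{1/2}$.

Let $\hat a_j$ and $a_j$ be the corresponding real or imaginary parts of $\hat H_j\hat v_j$ and $H_jv_j$. In this appendix, put $\hat\zeta_j=e^{i\pi\hat\alpha_j}$ and $\zeta_j=e^{i\pi\alpha_j}$. The exponents within each of these parts differ by even integers, so the bound reads

$$
\Big|\sum_j(\hat\zeta_j^{\,k}\hat a_j-\zeta_j^ka_j)\Big|\le\mathcal E,\qquad0\le k<2N .
$$

Let $q(\zeta)=\prod_{l\ne j}(\zeta-\hat\zeta_l)(\zeta-\zeta_l)$. Combining these inequalities with the coefficients of $(\zeta-\hat\zeta_j)q(\zeta)$, and then with those of $q(\zeta)$, gives

$$
|(\zeta_j-\hat\zeta_j)\,q(\zeta_j)\,a_j|=O(\mathcal E),\qquad|q(\hat\zeta_j)\hat a_j-q(\zeta_j)a_j|=O(\mathcal E).
$$

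Because the arcs are disjoint, $q$ is Lipschitz and bounded away from zero on the $j$th arc, and $|\hat\zeta_j-\zeta_j|$ is comparable to $|\hat\alpha_j-\alpha_j|$. Therefore

$$
|\hat\alpha_j-\alpha_j|\,|a_j|+|\hat a_j-a_j|=O(\mathcal E).
$$

We square, integrate over $t$ and $f$, and sum over the baselines. Restoring the truncated terms, which have norm $O(1)$, and using Eq. (C1) gives Eq. (16). ∎
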